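\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cl}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sV}{\mathcal{V}}
\DeclareMathOperator{\fr}{frac}
\DeclareMathOperator{\tr}{tr}

\title{Matroid Partial Rounding by a Single Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal and Nagarajan showed that a point of a matroid polytope can be partially rounded, without leaving the polytope, so that a given family of linear constraints incurs only discrepancy-type errors. We give a short proof of their theorem that uses no random walk. We take the polytope of $k$-tuples of feasible points whose average is the given point, for a constant $k$, and project one Gaussian vector onto it. The first point of the resulting tuple is the rounded solution. The proof also removes the additive error term from the theorem and makes half of the variables integral.
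\end{abstract}

\section{Introduction}
A fractional solution to a linear program must often be rounded subject to two kinds of constraints. Some describe a combinatorial object, such as a spanning tree, and have to hold exactly. Others, such as degree bounds or budgets, may be violated slightly. Partial coloring methods from discrepancy theory are well suited to the second kind: they make a constant fraction of the variables integral, with errors that can be much smaller than those of independent rounding.

Bansal and Nagarajan~\cite{BN16} proved a partial rounding theorem that handles both kinds. It preserves a matroid constraint exactly, and its error bounds shrink as the variables approach $0$ or $1$. They applied it to degree-bounded matroid bases, multi-criteria matroid bases and low congestion routing. Their proof analyzes a random walk, which needs several adjustments to cope with the different scales of the variables and with the exponentially many rank constraints.

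\paragraph{Our Results:}
We prove the same theorem, in a slightly stronger form, by computing one nearest point in a polytope. The analysis has three short ingredients: a tail bound, a one-dimensional integral, and the standard uncrossing property of matroids. We recall the theorem and the earlier approaches in \S\ref{sec:prelim}, and state our version in \S\ref{sec:result}.

\subsection{Preliminaries}\label{sec:prelim}
Let $\sM$ be a matroid on $[n]=\{1,\ldots,n\}$ with rank function $r$. Writing $x(S)=\sum_{i\in S}x_i$, its polytope is
\[
P(\sM)=\{x\in\R^n : x\ge 0,\ x(S)\le r(S)\ \ \forall S\subseteq[n]\}\ \subseteq\ [0,1]^n .
\]
For $x\in[0,1]^n$, let $\fr(x)$ be the number of \emph{fractional} coordinates, those with $0<x_i<1$. In algorithmic statements the data are rational and $\sM$ is given by an independence oracle.

\paragraph{Bansal--Nagarajan Rounding:}
An instance consists of a matroid $\sM$, a point $y\in P(\sM)$, side constraints $a_1,\ldots,a_m\in\R^n$, and parameters $\lambda_1,\ldots,\lambda_m\ge0$ with
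\begin{equation}\label{eq:cond}
\sum_{j=1}^m e^{-\lambda_j^2/K_0}<\frac n{16},
\end{equation}
where $K_0$ is an absolute constant. Put $s_i=\min\{y_i,1-y_i\}$ and $W_j=\sum_{i=1}^n a_{ji}^2s_i^2$.

\begin{theorem}[{\cite[Theorem 5]{BN16}}]\label{thm:bn}
For a suitable $K_0$, and all instances with $n>K_0$ and $m\le2^n$, one can compute in randomized polynomial time a point $y'\in P(\sM)$ that has $\Omega(n)$ coordinates in $\{0,1\}$ and satisfies
\[
|\langle y'-y,a_j\rangle|\le\lambda_j\sqrt{W_j}+\|a_j\|/n^2\qquad\forall j\in[m].
\]
\end{theorem}
The free matroid, for which $P(\sM)=[0,1]^n$, gives Theorem 4 of the same paper.

\paragraph{Rounding by Random Walks:}
The proof in~\cite{BN16} adapts the walk of Lovett and Meka~\cite{LM12}. It sorts the variables into $O(\log n)$ classes by scale, caps each variable, and fixes the sum of each class. Steps that would leave the polytope are truncated, and the resulting errors are bounded separately. Freedman's martingale inequality then controls the side constraints, and a potential function measures progress. Later walks include a deterministic one for the cube~\cite{LRR17}, and Bansal's sub-isotropic rounding~\cite{B24}, which applies to matroids and obtains Bernstein-type concentration by solving a semidefinite program at each step.

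\paragraph{Rounding by Projection:}
Rothvoss~\cite{R14} obtains a partial coloring by projecting a Gaussian vector onto the intersection of the cube with a symmetric convex set of large Gaussian measure. Eldan and Singh~\cite{ES18} use a random linear objective instead. Courtade~\cite{C26} recently weakened the hypotheses of Rothvoss's theorem. In particular, he replaced symmetry of the set by the assumption that the projection of a Gaussian onto it has mean zero. These results do not apply directly here: seen from $y$, a matroid polytope need not be symmetric or centered in this sense.

\paragraph{Other Rounding Results for Matroids:}
B\'erczi, Liu, Reis and Tarnawski~\cite{BLRT26} prove a Beck--Fiala type bound for matroid bases. Ercan~\cite{E26} gives roundings with Gaussian comparison guarantees, along with hard discrepancy bounds for strongly base-orderable matroids. These statements differ from Theorem~\ref{thm:bn}, for which we know of no earlier proof besides the original one.

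\subsection{Our Results and techniques}\label{sec:result}

\begin{theorem}\label{thm:main}
Let $K_0=10^5$. For every instance satisfying~\eqref{eq:cond}, one can compute in randomized polynomial time a point $y'\in P(\sM)$ such that
\begin{align}
|\langle y'-y,a_j\rangle|&\le\lambda_j\sqrt{W_j}\qquad\forall j\in[m],\label{eq:error}\\
\fr(y')&\le n/2.\label{eq:integral}
\end{align}
\end{theorem}

\noindent\emph{Remarks:} 1) Theorem~\ref{thm:main} implies Theorem~\ref{thm:bn}. It places no restriction on $n$ or $m$, and constraints with $\lambda_j=0$ are preserved exactly.

\noindent 2) Bansal and Nagarajan also mention variants for base polytopes, for laminar constraints, and with a larger constant in place of $1/16$. These follow from the same proof; see \S\ref{sec:ext}.

\medskip
\noindent{\bf Overview of techniques:}
Call a point \emph{feasible} if it lies in $P(\sM)$ and obeys~\eqref{eq:error}. We look for $k$ feasible points $x^1,\ldots,x^k$ with average $y$, and choose the tuple nearest to a Gaussian vector, measuring coordinate $i$ in units of $s_i$. Prescribing the average has three effects.
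\begin{itemize}
\item \emph{It centers the output.} The $k$ points have the same distribution, so each has mean $y$. Since projection is Lipschitz, Gaussian concentration shows that few side constraints are tight.
\item \emph{It keeps each variable at its own scale.} Nonnegative numbers with average $y_i$ are at most $ky_i$, and the same holds for $1-y_i$. The tuples therefore lie in a box of constant side length, and a Gaussian of large variance projects to a face of small dimension.
\item \emph{It costs little.} The average imposes at most $n$ equations, or $n/k$ per point.
\end{itemize}
Together these show that $x^1$ lies on a low-dimensional face of $P(\sM)$, where many coordinates must be integral. For $k=2$ the procedure is Rothvoss's algorithm on the symmetrized feasible set, and the loss of $n/2$ dimensions is too large for matroids. Already $k=3$ suffices for Theorem~\ref{thm:bn}; we take $k=10$ to obtain~\eqref{eq:integral}.

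Several ingredients come from earlier work. Projecting a Gaussian is Rothvoss's idea~\cite{R14}, counting tight side constraints in expectation is from~\cite{LM12}, and the scaling by $s_i$ is from~\cite{BN16}. Claim~\ref{cl:matroid} is a standard fact in iterated rounding~\cite{LRS11} that is also used in~\cite{BN16}. The link between face dimension and the divergence of a projection, used in Lemma~\ref{lem:dim}, is well known in statistics~\cite{MW00,TT12}. Sharing $n$ equations among $k$ summands is the count behind the Shapley--Folkman lemma~\cite{S69}. What is new, to our knowledge, is projecting onto the polytope of tuples, and the resulting analysis. We prove all of these steps below.

\section{Matroid Partial Rounding}\label{sec:main}
We now prove Theorem~\ref{thm:main}. Number the elements so that the fractional coordinates of $y$ are $1,\ldots,f$. We may assume $f\ge1$, as otherwise $y'=y$ works. Define $D:\R^f\to\R^n$ by
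\[
Dz=(s_1z_1,\ldots,s_fz_f,0,\ldots,0),\qquad\text{so that}\quad \|D^{\top}a_j\|=\sqrt{W_j}.
\]
To keep the data rational, choose rationals $b_j$ of polynomial size with $0.9\,\lambda_j\sqrt{W_j}\le b_j\le\lambda_j\sqrt{W_j}$. Fix an integer $k\ge2$ and a number $\sigma>0$, and consider the polytopes
\begin{align*}
\sQ&=\{z\in\R^f : y+Dz\in P(\sM),\ \ |\langle Dz,a_j\rangle|\le b_j\ \ \forall j\in[m]\},\\
\sK&=\{(z^1,\ldots,z^k)\in\sQ^k : z^1+\cdots+z^k=0\}\ \subseteq\ \R^{kf}.
\end{align*}
Both contain the origin. Let $\Pi(u)$ denote the point of $\sK$ nearest to $u$ in Euclidean distance.

\medskip
\noindent{\bf The Algorithm:}
\begin{enumerate}
\item Sample $G\in\R^{kf}$ with independent $N(0,\sigma^2)$ coordinates.
\item Compute $Z=(Z^1,\ldots,Z^k)=\Pi(G)$, and output $X=y+DZ^1$.
\end{enumerate}
By construction, $X$ lies in $P(\sM)$ and satisfies~\eqref{eq:error}.

\paragraph{Running Time.}
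Step 2 is a convex quadratic program over a polytope with a polynomial time separation oracle, so the ellipsoid method applies. Appendix~\ref{app:precision} gives the routine details of working in finite precision.

\paragraph{Analysis.}
It remains to count the fractional coordinates of $X$.

\begin{lemma}\label{lem:main}
$\displaystyle \E[\fr(X)]\ \le\ \Big(\frac2k+\frac{0.8\,k}{\sigma}\Big)f+4\sum_{j=1}^m e^{-0.4\lambda_j^2/\sigma^2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:main}]
Take $k=10$ and $\sigma=200$, so that $0.4/\sigma^2=1/K_0$. By~\eqref{eq:cond}, we get $\E[\fr(X)]\le0.24n+0.25n=0.49n$. Markov's inequality gives $\fr(X)\le n/2$ with probability at least $0.02$. This event can be checked, so we repeat the algorithm until it occurs.
\end{proof}

We turn to Lemma~\ref{lem:main}. For a polytope $P$ and a point $x\in P$, let
\[
\sV_P(x)=\{v : x\pm\epsilon v\in P\text{ for some }\epsilon>0\}.
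\]
This is the subspace orthogonal to the constraints that are tight at $x$. Its dimension is that of the smallest face containing $x$.

\begin{cl}\label{cl:matroid}
Every $x\in P(\sM)$ satisfies $\dim\sV_{P(\sM)}(x)\ge\fr(x)/2$.
\end{cl}
\begin{proof}
Call a set $S$ tight if $x(S)=r(S)$. By submodularity of $r$, the tight sets are closed under union and intersection. Let $i$ be a fractional coordinate. If no tight set contains $i$, then $e_i\in\sV_{P(\sM)}(x)$. Otherwise, let $A$ be the intersection of the tight sets containing $i$, and $B$ the union of those missing $i$. Then $i\in A\setminus B$, and $x(A\setminus B)=r(A)-r(A\cap B)$ is an integer. So $A\setminus B$ contains another fractional coordinate $i'$. Each tight set contains both or neither of $i$ and $i'$, and hence $e_i-e_{i'}\in\sV_{P(\sM)}(x)$.

We have found vectors in $\sV_{P(\sM)}(x)$ whose supports have size at most two and cover all fractional coordinates. A maximal linearly independent subfamily covers the same coordinates, so it has at least $\fr(x)/2$ members.
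\end{proof}

Recall that the nearest point $z=\Pi(u)$ is characterized by
\begin{equation}\label{eq:opt}
z\in\sK\qquad\text{and}\qquad\langle u-z,\,w-z\rangle\le0\quad\forall w\in\sK.
\end{equation}
Adding these inequalities for two points $u$ and $u'$ gives
\begin{equation}\label{eq:mono}
\|\Pi(u)-\Pi(u')\|^2\le\langle\Pi(u)-\Pi(u'),\,u-u'\rangle,
\end{equation}
so $\Pi$ is $1$-Lipschitz. Also, permuting the $k$ blocks is an isometry that preserves both $\sK$ and the law of $G$. Therefore
\begin{equation}\label{eq:sym}
Z^1,\ldots,Z^k\text{ are identically distributed.}
\end{equation}

The next two lemmas show that few side constraints are tight, and that $Z$ nevertheless lies on a face of small dimension. Constraints with $W_j=0$ hold for all $z\in\R^f$, so we define the set of tight side constraints as
\[
\sC=\{j\in[m] : W_j>0\ \text{ and }\ |\langle DZ^1,a_j\rangle|=b_j\}.
\]

\begin{lemma}\label{lem:side}
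$\E[|\sC|]\le2\sum_{j=1}^m e^{-0.4\lambda_j^2/\sigma^2}$.
\end{lemma}
\begin{proof}
We use the Gaussian concentration inequality~\cite[Theorem 5.6]{BLM13}: if $F$ is a real $L$-Lipschitz function and $t\ge0$, then $\Pr[\,|F(G)-\E F(G)|\ge t\,]\le2e^{-t^2/(2\sigma^2L^2)}$.

The blocks of $Z$ sum to zero, so~\eqref{eq:sym} gives $\E[Z^1]=0$. Thus $\langle DZ^1,a_j\rangle=\langle Z^1,D^\top a_j\rangle$ has mean zero, and it is a $\sqrt{W_j}$-Lipschitz function of $G$. For $W_j>0$ we obtain
\[
\Pr[j\in\sC]\le2e^{-b_j^2/(2\sigma^2W_j)}\le2e^{-0.4\lambda_j^2/\sigma^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dim}
$\E[\dim\sV_\sK(Z)]\le0.4\,k^2f/\sigma$.
\end{lemma}
\begin{proof}
Being Lipschitz, $\Pi$ has a Jacobian $J(u)$ at almost every $u$ (Rademacher's theorem). We compare both sides of the lemma with $\E[\tr J(G)]$.

Fix such a $u$, and let $z=\Pi(u)$ and $v\in\sV_\sK(z)$. Taking $w=z\pm\epsilon v$ in~\eqref{eq:opt} shows that $\langle u-z,v\rangle=0$. So for small $|t|$, condition~\eqref{eq:opt} still holds when $u$ and $z$ are replaced by $u+tv$ and $z+tv$. That is, $\Pi(u+tv)=z+tv$, and $J(u)$ is the identity on $\sV_\sK(z)$. In addition, \eqref{eq:mono} gives $\langle J(u)v',v'\rangle\ge0$ for every vector $v'$. Computing the trace in an orthonormal basis that extends one of $\sV_\sK(z)$, we get
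\begin{equation}\label{eq:trace}
\dim\sV_\sK(z)\le\tr J(u).
\end{equation}

Next, each coordinate ranges over an interval of length at most $k$ on $\sK$. Indeed, let $(z^1,\ldots,z^k)\in\sK$ and $i\in[f]$. If $s_i=y_i$, then $y+Dz^c\ge0$ gives $z^c_i\ge-1$ for all $c\in[k]$. These $k$ numbers sum to zero, so they lie in $[-1,k-1]$. If $s_i=1-y_i$, then $y+Dz^c\le1$ places them in $[-(k-1),1]$ in the same way.

Now take any $p\in[kf]$ and condition on all coordinates of $G$ other than $G_p$. Then $\Pi(G)_p=h(G_p)$, where $h$ is Lipschitz, is nondecreasing by~\eqref{eq:mono}, and takes values in an interval of length $k$. The density of $G_p$ is at most $1/(\sigma\sqrt{2\pi})\le0.4/\sigma$, so
\[
\E[h'(G_p)]\le\frac{0.4}{\sigma}\int_{-\infty}^{\infty}h'(t)\,dt\le\frac{0.4\,k}{\sigma}.
\]
Hence each of the $kf$ diagonal entries of $J(G)$ has expectation at most $0.4k/\sigma$, and the lemma follows from~\eqref{eq:trace}.
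\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Vectors in $\sV_{P(\sM)}(X)$ vanish on the integral coordinates of $X$, so they lie in the range of $D$. Those that are also orthogonal to $a_j$ for all $j\in\sC$ belong to $D\,\sV_\sQ(Z^1)$. By Claim~\ref{cl:matroid},
\begin{equation}\label{eq:count1}
\dim\sV_\sQ(Z^1)\ge\fr(X)/2-|\sC|.
\end{equation}
The subspace $\sV_\sK(Z)$ is cut out of $\sV_\sQ(Z^1)\times\cdots\times\sV_\sQ(Z^k)$ by the $f$ equations $v^1+\cdots+v^k=0$. So $\dim\sV_\sK(Z)\ge\sum_{c=1}^k\dim\sV_\sQ(Z^c)-f$. Taking expectations and using~\eqref{eq:sym} and Lemma~\ref{lem:dim},
\begin{equation}\label{eq:count2}
\E[\dim\sV_\sQ(Z^1)]\le\Big(\frac1k+\frac{0.4\,k}{\sigma}\Big)f.
\end{equation}
The lemma follows from~\eqref{eq:count1}, \eqref{eq:count2} and Lemma~\ref{lem:side}.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Matroid Bases}
The point $y$ is the average of the $k$ points $y+DZ^c\in P(\sM)$. Hence every inequality of $P(\sM)$ that is tight at $y$ is also tight at $X$. In particular, if $y$ lies in the base polytope then so does $X$, with no change to the algorithm.

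\subsection{Laminar Constraints}
Apart from the separation oracle, the matroid was used only in Claim~\ref{cl:matroid}. That claim also holds for the polytope of all $x\in[0,1]^n$ that obey integer lower and upper bounds on $x(S)$, for the sets $S$ of a laminar family. In the proof, let $A$ be the smallest tight member containing $i$, and $B$ the union of the tight members strictly inside $A$. The maximal such members are disjoint, so $x(A\setminus B)$ is again an integer. Every tight member either contains or misses $A\setminus B$, and the rest is unchanged. Thus Theorem~\ref{thm:main} holds for these polytopes too.

\subsection{More Side Constraints}
Fix $\epsilon\in(0,1)$. For a larger $K_0$, the right side of~\eqref{eq:cond} can be raised to $(1-\epsilon)n/2$ while still obtaining $\epsilon n/8$ integral coordinates. Take $k=\lceil16/\epsilon\rceil$, $\sigma=8k/\epsilon$ and $K_0=5\sigma^2/\epsilon$. Since $q\le q^{\epsilon/2}$ for any probability $q$, the proof of Lemma~\ref{lem:side} gives
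\[
\Pr[j\in\sC]\le2^{\epsilon/2}e^{-\lambda_j^2/K_0}\le(1+\epsilon/2)\,e^{-\lambda_j^2/K_0}.
\]
By~\eqref{eq:count1} and~\eqref{eq:count2}, we have $\E[\fr(X)]\le\epsilon n/4+(1+\epsilon/2)(1-\epsilon)n\le(1-\epsilon/4)n$. So $\fr(X)\le(1-\epsilon/8)n$ with probability at least $\epsilon/8$. For the cube, Claim~\ref{cl:matroid} holds without the factor $1/2$, and the same calculation allows $(1-\epsilon)n$ on the right side of~\eqref{eq:cond}.

\begin{thebibliography}{BLRT26}

\bibitem[Ban24]{B24}
Nikhil Bansal.
\newblock On a generalization of iterated and randomized rounding.
\newblock {\em Theory of Computing}, 20(6):1--23, 2024.

\bibitem[BLM13]{BLM13}
St\'ephane Boucheron, G\'abor Lugosi, and Pascal Massart.
\newblock {\em Concentration Inequalities: A Nonasymptotic Theory of Independence}.
\newblock Oxford University Press, 2013.

\bibitem[BLRT26]{BLRT26}
Krist\'of B\'erczi, Siyue Liu, Victor Reis, and Jakub Tarnawski.
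\newblock Weighted equitability and matroid-constrained discrepancy.
\newblock arXiv:2608.13983, 2026.

\bibitem[BN16]{BN16}
Nikhil Bansal and Viswanath Nagarajan.
\newblock Approximation-friendly discrepancy rounding.
\newblock In {\em IPCO}, 2016. Theorem numbers refer to arXiv:1512.02254.

\bibitem[Cou26]{C26}
Thomas~A. Courtade.
\newblock Convex-order minorants and Gaussian correlation inequalities.
\newblock arXiv:2612.29273, 2026.

\bibitem[Erc26]{E26}
Eren Ercan.
\newblock Vector balancing in convex order.
\newblock arXiv:2609.38228, 2026.

\bibitem[ES18]{ES18}
Ronen Eldan and Mohit Singh.
\newblock Efficient algorithms for discrepancy minimization in convex sets.
\newblock {\em Random Structures \& Algorithms}, 53(2):289--307, 2018.

\bibitem[GLS88]{GLS88}
Martin Gr\"otschel, L\'aszl\'o Lov\'asz, and Alexander Schrijver.
\newblock {\em Geometric Algorithms and Combinatorial Optimization}.
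\newblock Springer, 1988.

\bibitem[LM12]{LM12}
Shachar Lovett and Raghu Meka.
\newblock Constructive discrepancy minimization by walking on the edges.
\newblock In {\em FOCS}, pages 61--67, 2012.

\bibitem[LRR17]{LRR17}
Avi Levy, Harishchandra Ramadas, and Thomas Rothvoss.
\newblock Deterministic discrepancy minimization via the multiplicative weight update method.
\newblock In {\em IPCO}, 2017. arXiv:1611.08752.

\bibitem[LRS11]{LRS11}
Lap~Chi Lau, R.~Ravi, and Mohit Singh.
\newblock {\em Iterative Methods in Combinatorial Optimization}.
\newblock Cambridge University Press, 2011.

\bibitem[MW00]{MW00}
Mary Meyer and Michael Woodroofe.
\newblock On the degrees of freedom in shape-restricted regression.
\newblock {\em Annals of Statistics}, 28(4):1083--1104, 2000.

\bibitem[Rot14]{R14}
Thomas Rothvoss.
\newblock Constructive discrepancy minimization for convex sets.
\newblock In {\em FOCS}, pages 140--145, 2014.

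\bibitem[Sta69]{S69}
Ross~M. Starr.
\newblock Quasi-equilibria in markets with non-convex preferences.
\newblock {\em Econometrica}, 37(1):25--38, 1969.

\bibitem[TT12]{TT12}
Ryan~J. Tibshirani and Jonathan Taylor.
\newblock Degrees of freedom in lasso problems.
\newblock {\em Annals of Statistics}, 40(2):1198--1232, 2012.

\end{thebibliography}

\appendix
\section{Computing in Finite Precision}\label{app:precision}
We use the following standard consequence of the ellipsoid method.

\begin{fact}[{\cite[Chapters 4 and 6]{GLS88}}]\label{fact:ellipsoid}
Let $P\subseteq\R^N$ be a nonempty polytope, given by a separation oracle and defined by rational inequalities of bit size at most $\varphi$ each. In oracle time polynomial in $N$, $\varphi$ and the bit size of the remaining input, one can (i) minimize a rational linear function over $P$ exactly, and (ii) given a rational point $u$ and a rational $\delta>0$, approximate the point of $P$ nearest to $u$ to within distance $\delta$.
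\end{fact}

Part (ii) is approximate minimization of the strongly convex function $\|z-u\|^2$, carried out in the affine hull of $P$. Separation over $P(\sM)$ is submodular function minimization, which takes polynomial time~\cite[Chapter 10]{GLS88}. So Fact~\ref{fact:ellipsoid} applies both to $\sK$ and to
\[
R=y+D\sQ=\{x\in P(\sM) : x_i=y_i\ \ \forall i>f,\quad|\langle x-y,a_j\rangle|\le b_j\ \ \forall j\in[m]\}.
\]

\begin{cl}\label{cl:precision}
Fix $k$, $\sigma$ and $\rho>0$. There is a polynomial time algorithm, using only random bits, that always outputs a point $y'\in R$. It can be coupled with $X$ so that $\fr(y')\le\fr(X)$ with probability at least $1-\rho$.
\end{cl}
\begin{proof}
By Cramer's rule, we can compute an integer $\Delta$ of polynomial bit size such that the coordinates of each vertex of $R$ have a common denominator at most $\Delta$. Let $\delta=1/(4n\Delta)$. Using polynomially many random bits, sample a rational vector that is within $\delta/2$ of $G$ with probability at least $1-\rho$, and compute its projection onto $\sK$ to within $\delta/2$. Since $\Pi$ and $D$ are $1$-Lipschitz, on this event we obtain a point $\tilde x$ with $\|\tilde x-X\|\le\delta$. Output a minimizer $y'$ over $R$ of
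\[
\psi(x)=\sum_{i:\ \tilde x_i\le\delta}x_i+\sum_{i:\ \tilde x_i\ge1-\delta}(1-x_i).
\]
Suppose that $\|\tilde x-X\|\le\delta$. As $X\in R$, we have $0\le\psi(y')\le\psi(X)\le2n\delta<1/\Delta$. The minimum is attained at a vertex, so it is a rational with denominator at most $\Delta$, and must be zero. Hence $y'$ is integral on every coordinate that appears in $\psi$. These include all integral coordinates of $X$.
\end{proof}

With $\rho=0.01$, each trial in the proof of Theorem~\ref{thm:main} runs in polynomial time and succeeds with probability at least $0.01$. For the base polytope, add to $R$ the equation $x([n])=r([n])$, which $X$ satisfies. For the last extension in \S\ref{sec:ext}, take $\rho=\epsilon/16$.

\end{document}
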